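\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Gm}{{\bf G}_{\rm m}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pH}{{}^p\!H}

\begin{document}

\title{Coniveau of complete intersections, Dirichlet integrals,\\ and Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Hodge conjecture predicts a geometric form of the Ax--Katz
theorem: the primitive cohomology of a smooth complete intersection of small
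degree should be supported in large codimension. We prove that this prediction,
for all complete intersections of a given multidegree, is equivalent to a
statement about one connection of rank one on a complement of hyperplanes. It is
also equivalent to the generalized Hodge conjecture for certain pieces of the
cohomology of products of Fermat varieties of degree $N$, with supports whose
images under the Kummer covering have degree $N^{o(1)}$. Without the bound on the
degree, that statement follows from the recently announced Hodge conjecture for
CM abelian varieties. We do not prove the bound. We show that these degrees
either stay bounded or grow at least like a power of $N$.
\end{abstract}

\section{Introduction}

All varieties are over $\CC$. Our references for perverse sheaves are \cite{BBD}
and \cite{Di}, and the facts we need are recalled in section 2. Fix integers
$n>r\geq1$ and $d_1,\ldots,d_r\geq2$. We leave out the case $r=1$, $d_1=2$ of
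quadric hypersurfaces. Put $m=n-r$, $d=\max_jd_j$, and
\begin{equation}\label{c0}
c_0=\left\lceil\frac{n+1-(d_1+\cdots+d_r)}{d}\right\rceil .
\end{equation}
When it is positive, $c_0$ is the exponent in the theorem of Ax \cite{Ax} and Katz
\cite{K}. Let $X\subseteq\PP^n$ be a smooth complete intersection of multidegree
$(d_1,\ldots,d_r)$. One says that $H^m(X)_{\rm prim}$ has {\it coniveau\/} $\geq c$
if it restricts to zero on the complement of a closed subset of codimension
$\geq c$. By Deligne \cite{D3}, only Hodge types $(p,q)$ with $p,q\geq c_0$ occur
in $H^m(X)_{\rm prim}$. Grothendieck's generalized Hodge conjecture \cite{G}
therefore predicts that it has coniveau $\geq c_0$. We call this {\it the
conjecture for complete intersections}.

We shall compare it with a problem in which the variety is linear and the
monodromy is abelian. Let $M_j=\{u\in{\bf N}^n\mid 0<|u|\leq d_j\}$, and take a
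variable $z_{j,u}$ for each $j$ and each $u\in M_j$. Put
\[ U=\Bigl\{z\Bigm| \mbox{all } z_{j,u}\neq0,\quad
\sum_{u\in M_j}z_{j,u}=1\mbox{ for }j=1,\ldots,r\Bigr\},\qquad w=\dim U. \]
Given complex numbers $\alpha=(\alpha_{j,u})$, put
$\alpha_{j,0}=-\sum_{u\in M_j}\alpha_{j,u}$. We call $\alpha$ {\it admissible\/} if
\begin{equation}\label{adm}
\sum_{j,u}\alpha_{j,u}\,u=0\qquad\mbox{and}\qquad
\alpha_{j,u}\notin{\bf Z}\ \mbox{ for all $j$ and all }u\in M_j\cup\{0\}.
\end{equation}
The first condition says that $\alpha$ lies in the complex span of the lattice of
relations of the hypergeometric system attached to $X$ in \cite[section 6]{AS}.
Let $e_1,\ldots,e_n$ be the standard basis of ${\bf Z}^n$, and number the pairs
$(j,u)$, $u\in M_j$, other than $(1,e_1),\ldots,(1,e_n)$ from $1$ to $b$. Then
$w=m+b$, and $\alpha_1,\ldots,\alpha_b$ are coordinates on this span. Put
\[ \chi_i=\exp(2\pi\sqrt{-1}\,\alpha_i),\qquad
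h(\alpha)=\min_{1\leq i\leq b}\,
[\QQ(\chi_1,\ldots,\chi_i):\QQ(\chi_1,\ldots,\chi_{i-1})]\leq\infty. \]

Let $\nabla_\alpha$ be the twist of the trivial connection on $U$ by $z^\alpha$.
For admissible $\alpha$ the space $H^w_{\rm DR}(U,\nabla_\alpha)$ is
one-dimensional, and its period is the regularized Dirichlet integral
\[ \prod_{j=1}^r\frac{\prod_{u\in M_j}\Gamma(\alpha_{j,u})}{\Gamma(-\alpha_{j,0})}. \]
We say that a closed subset $Z\subseteq U$ {\it supports\/} $\alpha$ if the map
\[ H^w_{\rm DR}(U,\nabla_\alpha)\rightarrow H^w_{\rm DR}(U-Z,\nabla_\alpha) \]
is zero. The {\it degree\/} of $Z$ is the least $\delta\geq1$ such that $Z$ is the
common zero set in $U$ of polynomials in $z$ of degree $\leq\delta$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $n,d_1,\ldots,d_r$, such that for each
$c\geq1$ the following conditions are equivalent.
\begin{enumerate}
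\item[{\rm(a)}] For every smooth complete intersection $X\subseteq\PP^n$ of
multidegree $(d_1,\ldots,d_r)$, the space $H^m(X)_{\rm prim}$ has coniveau $\geq c$.
\item[{\rm(b)}] Some closed subset of $U$ of codimension $\geq c$ supports every
admissible $\alpha$.
\item[{\rm(c)}] Some closed subset of $U$ of codimension $\geq c$ supports one
admissible $\alpha$ for which $\chi_1,\ldots,\chi_b$ are algebraically independent.
\item[{\rm(d)}] Some closed subset of $U$ of codimension $\geq c$ and degree
$\delta$ supports one admissible $\alpha$ with $h(\alpha)>C\delta^{2w+2}$.
\end{enumerate}
\end{theorem}

The case of most interest is that of rational $\alpha$, say with denominator $N$.
Extracting $N$-th roots of the $z_{j,u}$ gives a covering of $U$ by an open subset
of a product $F_N$ of $r$ Fermat varieties of degree $N$, and
$H^w_{\rm DR}(U,\nabla_\alpha)$ is an eigenspace in $H^w(F_N)$. It lies in a
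rational Hodge substructure all of whose types satisfy $p,q\geq c_0$. Assume
$c_0\geq1$, and let $\delta(\alpha)$ be the least degree of a closed subset of
codimension $\geq c_0$ that supports $\alpha$, or $\infty$ if there is none. The
generalized Hodge conjecture for $F_N$ implies that $\delta(\alpha)$ is finite.
That conjecture follows from the Hodge conjecture for CM abelian varieties, a proof
of which was announced by OpenAI \cite{O} (see Milne \cite{Mi}).

\begin{corollary}\label{gap}
For $2^k>d$, let $\alpha^{(k)}$ have coordinates $\alpha_i=2^{-ki}$,
$i=1,\ldots,b$, and let $N=2^{kb}$ be its denominator. Then $\alpha^{(k)}$ is
admissible, and exactly one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] The conjecture for complete intersections is true for
$n,d_1,\ldots,d_r$, and $\delta(\alpha)$ is bounded on the set of all admissible
$\alpha$.
\item[{\rm(ii)}] It is false, and for every such $k$
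\[ \delta(\alpha^{(k)})\geq\bigl(N^{1/b}/2C\bigr)^{1/(2w+2)}. \]
\end{enumerate}
In particular, the conjecture holds if and only if $\delta(\alpha^{(k)})=N^{o(1)}$
along some infinite sequence of $k$.
\end{corollary}

{\it Remark}. These results fall short of a proof of the conjecture. The cycles of
\cite{O} come from Picard modular surfaces that depend on the CM field, and we
know no bound of the required strength for their degrees. What we prove is that
this bound is exactly what separates the Fermat case from the general one. Neither
Theorem \ref{main} nor Corollary \ref{gap} depends on \cite{O}.

The conjecture for complete intersections is known when $c_0=1$, and in some
further cases where $X$ contains enough linear spaces (Esnault--Levine--Viehweg
\cite{ELV}, Otwinowska \cite{Ot}). It is open in general already for $c_0=2$.
Voisin \cite{V1} showed that the case $c_0=2$ would follow from a conjecture on
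effective cones, and in \cite{V2} she related the problem to the generalized Bloch
conjecture. Our reduction is to Hodge structures of CM type. For abelian varieties
one expects the CM case to be relevant because CM points are dense in moduli. No
such density is expected for most families of complete intersections. We use
instead the density of the characters of finite order of the torus of coefficients.

The passage to Fermat varieties is the geometric form of Ax's expansion of the
number of solutions in Gauss sums. That the Mellin transform of a hypergeometric
sheaf has rank one is well known (Gelfand--Kapranov--Zelevinsky \cite{GKZ},
Gabber--Loeser \cite{GL}). The closest earlier work we know is that of Terasoma
\cite{T}, who used the Mellin transform to treat Hodge and Tate conjectures for
hypergeometric sheaves modulo cycles on Fermat varieties. The new points here are
that the transform detects coniveau, and that a single character of explicitly
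bounded order suffices to test a given subset.

Section 2 collects some facts about supports and perverse sheaves. In section 3 we
prove an effective generic vanishing theorem, and deduce a criterion for $Z$ to
support $\alpha$. Section 4 describes the cohomology of the universal complete
intersection. Theorem \ref{main} is proved in section 5, and Fermat varieties are
discussed in section 6.

\section{Supports}

Let $\cL_\alpha$ be the local system of rank one on $U$ spanned by the branches of
$z^\alpha$. It is dual to the local system of horizontal sections of
$\nabla_\alpha$. The connection $\nabla_\alpha$ is regular, so by Deligne's
comparison theorem \cite{D1} and Poincar\'e duality, $Z$ supports $\alpha$ exactly
when $H^w_c(U-Z,\cL_\alpha)\rightarrow H^w_c(U,\cL_\alpha)$ is zero. Thus
\begin{equation}\label{dualU}
\mbox{$Z$ supports $\alpha$}\iff
H^w_c(U,\cL_\alpha)\rightarrow H^w_c(Z,\cL_\alpha)\mbox{ is injective.}
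\end{equation}
For the same reason, if $X$ is a smooth complete intersection and $Y\subseteq X$ is
closed, then $H^m(X)_{\rm prim}$ restricts to zero on $X-Y$ if and only if
\begin{equation}\label{dualX}
\ker\bigl(H^m(X)\rightarrow H^m(Y)\bigr)\subseteq H^m(X)_{\rm prim}^{\perp}.
\end{equation}
We also recall \cite[III, Proposition 8.2.7]{D2}. If $\widetilde Y$ is smooth and
proper, not necessarily connected, and $\widetilde Y\rightarrow Y$ is surjective, then
\begin{equation}\label{weights}
\ker\bigl(H^m(X)\rightarrow H^m(Y)\bigr)=
\ker\bigl(H^m(X)\rightarrow H^m(\widetilde Y)\bigr).
\end{equation}
In particular, a class that vanishes on each of finitely many closed subsets
vanishes on their union.

By a {\it constituent\/} of a constructible complex $K$ we mean a Jordan--H\"older
factor of one of its perverse cohomology sheaves $\pH^j(K)$. We use the following
standard results.
\begin{enumerate}
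\item[(1)] (Artin's theorem, \cite[4.1]{BBD}.) If $p$ is an affine morphism, $P$ is
perverse, and $Rp_!P\simeq Rp_*P$, then $Rp_!P$ is perverse.
\item[(2)] (\cite[sections 4.2 and 5.2]{Di}.) The functor of nearby cycles, shifted
by $-1$, is exact for the perverse $t$-structure. So is each of its direct summands
given by a generalized eigenspace of the monodromy.
\item[(3)] (Decomposition theorem, \cite[6.2.5]{BBD}.) The direct image of the
constant sheaf under a proper map from a smooth variety is a direct sum of shifted
simple perverse sheaves.
\item[(4)] (\cite{Br}.) The Fourier transform is an equivalence between monodromic
constructible complexes on a vector bundle and on its dual. It preserves
perversity, commutes with proper direct image on the base, and takes the constant
sheaf on a subbundle to a shift of the constant sheaf on its annihilator.
\end{enumerate}

Finally we need a bound for Betti numbers that does not depend on the local system.
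The argument is a variant of Milnor's \cite{Mn}.

\begin{lemma}\label{betti}
Let $g,g'$ be real polynomials of degree $\leq e$ on ${\bf R}^k$, and let $\cL$ be
a local system of rank one, over any field, on the open set $\{g'>0\}$. Then
\[ \sum_j\dim H^j_c(\{g=0,\ g'>0\},\cL)\leq2(3e+1)^{k+2}. \]
\end{lemma}

{\it Proof}. The set in question is the complement of $\{g^2g'>0\}$ in $\{g'>0\}$.
So it is enough to prove the bound $(3e+1)^{k+2}$ for a set $\{Q>0\}$ with
$\deg Q\leq3e$. Such a set is a union of connected components of the smooth closed
hypersurface $Qy=1$ in ${\bf R}^{k+1}$. The squared distance from a general point is
a proper Morse function on this hypersurface. Its critical points give nondegenerate
solutions of the Lagrange system, which consists of $k+2$ equations of degree
$\leq3e+1$ in $k+2$ unknowns. By B\'ezout's theorem, $\{Q>0\}$ therefore has the
homotopy type of a complex with at most $(3e+1)^{k+2}$ cells. This bounds its
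homology with coefficients in $\cL$, and the lemma follows by Poincar\'e duality.

\section{Mellin transform}

Let $B=\Gm^b$, with coordinates $\lambda_1,\ldots,\lambda_b$, which we also index by
the pairs $(j,u)$ as in the introduction. On $U$ put $x_k=z_{1,e_k}$ for
$k=1,\ldots,n$, and define $\pi:U\rightarrow B$ by
\begin{equation}\label{pi}
\lambda_{j,u}=z_{j,u}/x^u.
\end{equation}
The linear relation in (\ref{adm}) gives $z^\alpha=\prod_i\lambda_i^{\alpha_i}$. So
$\cL_\alpha$ is the pullback of the local system $\cL_1\otimes\cdots\otimes\cL_b$ on
$B$, where $\cL_i$ is spanned by $\lambda_i^{\alpha_i}$. We denote this local system
by $\cL_\alpha$ too.

Fix a closed subset $Z\subseteq U$ of degree $\delta$, and put
\[ K=R\pi_!\CC_U\oplus R\pi_!\CC_Z. \]
For generic $\alpha$ the next result is the generic vanishing theorem of
Gabber--Loeser \cite{GL} (see also \cite{LMW}). As they do, we integrate one
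variable at a time. We must also keep track of the characters that are excluded.

\begin{theorem}\label{exact}
There is a constant $C$, depending only on $n,d_1,\ldots,d_r$, with the following
property. Suppose $\alpha$ is admissible and $h(\alpha)>C\delta^{2w+2}$. If $P$ is a
perverse sheaf on $B$ all of whose constituents are constituents of $K$, then
\[ H^j_c(B,P\otimes\cL_\alpha)=0\qquad\mbox{for $j\neq0$.} \]
\end{theorem}

Let $B_i$ be the torus with coordinates $\lambda_{i+1},\ldots,\lambda_b$, and let
$p_i:B_{i-1}\rightarrow B_i$ be the projection. Put
\[ \Phi_i(-)=Rp_{i!}(-\otimes\cL_i),\qquad K_0=K,\qquad K_i=\Phi_i(K_{i-1}). \]
The composition of the $\Phi_i$ is $R\Gamma_c(B,-\otimes\cL_\alpha)$. We embed
$B_{i-1}=\Gm\times B_i$ in $\PP^1\times B_i$, and write $\psi_0$ and $\psi_\infty$
for the nearby cycles along $\lambda_i=0$ and $\lambda_i=\infty$.

\begin{lemma}\label{eigen}
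For a suitable $C$, every eigenvalue of the monodromy on a stalk of $\psi_0K_{i-1}$
or $\psi_\infty K_{i-1}$ has degree at most $C\delta^{2w+2}$ over
$\QQ(\chi_1,\ldots,\chi_{i-1})$.
\end{lemma}

{\it Proof}. The complex $K_{i-1}$ is obtained by extension of scalars from a complex
with coefficients in $\QQ(\chi_1,\ldots,\chi_{i-1})$. It therefore suffices to bound
the total dimension of the cohomology of a stalk. Let $y\in B_i$. The stalk of
$\psi_0K_{i-1}$ at $y$ is the cohomology of $K_{i-1}$ on the compact set
\begin{equation}\label{ball}
\lambda_i=\epsilon,\qquad\sum_{l>i}|\lambda_l-y_l|^2\leq\eta,
\end{equation}
where $0<\epsilon\ll\eta\ll1$. For $\psi_\infty$ one replaces $\epsilon$ by
$1/\epsilon$. By base change, this is the direct sum of the compactly supported
cohomology of the inverse images of (\ref{ball}) in $U$ and in $Z$, with
coefficients in $\cL_1\otimes\cdots\otimes\cL_{i-1}$.

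Split each of the two inverse images into the part where the inequality is strict
and the part where it is an equality. Now $U$ is the subset $\prod|z_{j,u}|^2>0$ of
an affine space ${\bf R}^{2w}$, and the $\lambda_l$ are fixed rational functions.
After clearing denominators and adding the squares of the equations, each of the four
parts takes the form $\{g=0,\ g'>0\}$, with $\{g'>0\}\subseteq U$. The degrees of
$g$ and $g'$ are at most $e=2\delta+e_0$, where $e_0$ depends only on
$n,d_1,\ldots,d_r$. Lemma \ref{betti} gives the bound $8(3e+1)^{2w+2}$, which is at
most $C\delta^{2w+2}$ for $C=8(3e_0+7)^{2w+2}$.

\medskip
{\it Proof of Theorem \ref{exact}}. Let ${\mathcal A}_i$ be the category of perverse
sheaves on $B_i$ all of whose constituents are constituents of $K_i$. Since $B_b$ is
a point, it suffices to show that $\Phi_i$ maps ${\mathcal A}_{i-1}$ into
${\mathcal A}_i$.

By Lemma \ref{eigen} and the hypothesis on $h(\alpha)$, the generalized eigenspaces
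for $\chi_i$ and $\chi_i^{-1}$ in $\psi_0K_{i-1}$ and $\psi_\infty K_{i-1}$ have zero
stalks, so they vanish. By (2), the same is true with $K_{i-1}$ replaced by any
$P\in{\mathcal A}_{i-1}$. Hence $1$ is not an eigenvalue of the monodromy of
$P\otimes\cL_i$ at $0$ or at $\infty$. The extension by zero of $P\otimes\cL_i$ to
$\PP^1\times B_i$ then coincides with its full direct image, and so
\[ Rp_{i!}(P\otimes\cL_i)\simeq Rp_{i*}(P\otimes\cL_i). \]
By (1), $\Phi_i(P)$ is perverse. It follows that $\Phi_i$ is exact on
${\mathcal A}_{i-1}$ and that $\pH^j(K_i)=\Phi_i(\pH^j(K_{i-1}))$. Thus $\Phi_i$
takes each constituent of $K_{i-1}$ to a subquotient of some $\pH^j(K_i)$. This
proves the theorem.

\medskip
Define a perverse sheaf on $B$ by
\[ \cK_Z=\ker\bigl(\pH^w(R\pi_!\CC_U)\rightarrow\pH^w(R\pi_!\CC_Z)\bigr). \]
Since $w=m+b$, on a dense open subset of $B$ it is a shift of the local system with
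fibers
\begin{equation}\label{fiber}
\ker\bigl(H^m_c(U_\lambda)\rightarrow H^m_c(Z_\lambda)\bigr).
\end{equation}

\begin{corollary}\label{crit}
Suppose $\alpha$ is admissible and $h(\alpha)>C\delta^{2w+2}$. Then $Z$ supports
$\alpha$ if and only if every constituent of $\cK_Z$ has Euler characteristic zero.
\end{corollary}

{\it Proof}. By Theorem \ref{exact}, the functor
$P\mapsto H^0_c(B,P\otimes\cL_\alpha)$ is exact on ${\mathcal A}_0$, and it carries
the map defining $\cK_Z$ to the map in (\ref{dualU}). So $Z$ supports $\alpha$ if and
only if this functor kills every constituent of $\cK_Z$. Tensoring with a local
system of rank one does not change the Euler characteristic, so for
$P\in{\mathcal A}_0$ the dimension of $H^0_c(B,P\otimes\cL_\alpha)$ is the Euler
characteristic of $P$.

\section{The universal complete intersection}

Let $W$ be the vector space of $r$-tuples of forms of degrees $d_1,\ldots,d_r$ in
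$x_0,\ldots,x_n$, and let $\cX_W\subseteq\PP^n\times W$ be their universal zero locus.
We embed $B$ in $W$ by taking the forms whose restrictions to $x_0=1$ are
\[ f_j=-1+\sum_{u\in M_j}\lambda_{j,u}x^u,\qquad
\mbox{where }\lambda_{1,e_1}=\cdots=\lambda_{1,e_n}=1. \]
Let $\rho:\cX\rightarrow B$ be the restriction of $\cX_W$. The substitution
$z_{j,u}=\lambda_{j,u}x^u$ identifies the open subset $x_0\cdots x_n\neq0$ of $\cX$
with $U$, and the restriction of $\rho$ with the map $\pi$ of (\ref{pi}). Put
$D=\cX-U$.

The torus $T=\Gm^{n+r}$ acts on $\cX_W\rightarrow W$ by scaling $x_1,\ldots,x_n$ and
$f_1,\ldots,f_r$. The action identifies $T\times B$ with the open subset
$W^\circ\subseteq W$ where no coefficient vanishes, and $T\times\cX$ with the part of
$\cX_W$ over $W^\circ$. As $\cX_W$ is a vector bundle over $\PP^n$, the variety $\cX$
is smooth of dimension $w$.

\begin{lemma}\label{boundary}
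The Euler characteristic of $D$ is zero, and $H^*_c(D,\rho^*\cL_\alpha)=0$ for every
admissible $\alpha$.
\end{lemma}

{\it Proof}. Stratify $D$ according to the least $k$ with $x_k=0$. For each $k$ one
of the coordinates $\lambda_i$ of $B$ is the coefficient of a monomial divisible by
$x_k$. For $k\geq1$ we may take $\lambda_{1,2e_k}$. For $k=0$ we may take
$\lambda_{1,2e_1}$ if $d_1\geq3$, and $\lambda_{2,e_1}$ if $r\geq2$. This coordinate
does not appear in the equations of the $k$-th stratum, which is therefore a product
with a factor $\Gm$. The local system has monodromy $\chi_i\neq1$ on that factor.
Both assertions follow from the K\"unneth formula.

\medskip
Let $\cV$ be the local system with fibers $H^m(\cX_\lambda,\CC)_{\rm prim}$ on the
open subset of $B$ over which $\rho$ is smooth. It is nonzero, because quadric
hypersurfaces have been excluded \cite{D3}. On this subset
$R^m\rho_*\CC=\cV\oplus\cV^\perp$, and $\cV^\perp$ is constant.

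\begin{proposition}\label{simple}
The local system $\cV$ is irreducible and nonconstant. Its intermediate extension
$\cS$ has nonzero Euler characteristic, and $R\rho_*\CC$ is the direct sum of
$\cS[-w]$ and shifted constant sheaves.
\end{proposition}

{\it Proof}. We first show that $R\rho_*\CC$ has at most one nonconstant constituent,
counted with multiplicity. We use the description of the cohomology of a zero locus
as a Fourier transform, which is the form given by Dimca--Maaref--Sabbah--Saito
\cite{DMSS} to the comparison with Dwork cohomology in \cite{AS}.

Let $E\subseteq\PP^n\times W^\vee$ be the annihilator of the subbundle $\cX_W$. Its
fiber at $x$ is spanned by the $r$ functionals $f\mapsto f_j(x)$. The projection
$E\rightarrow W^\vee$ is proper. It is injective outside the zero section, since a
nonzero multiple of $f\mapsto f_j(x)$ determines $x$. The direct image of $\CC_E$ is
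therefore a shifted simple perverse sheaf on $W^\vee-\{0\}$, so all of its
constituents but one are supported at the origin. By (4), all constituents but one of
the direct image of $\CC_{\cX_W}$ on $W$ are constant. Restricting to
$W^\circ=T\times B$ gives the assertion.

By \cite[II, 4.1.1 and 4.2.6]{D2}, $\cV$ is semisimple, and the monodromy invariants
in $H^m(\cX_\lambda)$ come from a smooth compactification of $\cX_W$. They thus come
from $H^m(\cX_W)=H^m(\PP^n)$, and no nonzero invariant class is primitive. So every
irreducible summand of $\cV$ is nonconstant. By the first step, $\cV$ is irreducible
and $\cS$ is the only nonconstant constituent of $R\rho_*\CC$. It occurs in perverse
degree $m+b=w$, and the splitting follows from (3).

Finally, $U$ is a product of varieties of the form $\PP^s$ minus $s+2$ hyperplanes in
general position, so its Euler characteristic is $(-1)^w$. By Lemma \ref{boundary}
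the same is true of $\cX$. Constant sheaves on $B$ have Euler characteristic zero, so
that of $\cS$ is $1$.

\begin{lemma}\label{spread}
Condition {\rm(a)} of Theorem \ref{main} holds if and only if there is a closed
subset $\cZ\subseteq\cX$ of codimension $\geq c$ such that
$\cV_\lambda\rightarrow H^m(\cZ_\lambda)$ is nonzero for general $\lambda\in B$.
\end{lemma}

{\it Proof}. Assume (a). We spread out the supports as in \cite{V2}. The pairs
consisting of a smooth fiber $\cX_\lambda$ and a closed subset of codimension $\geq c$
satisfying (\ref{dualX}) form countably many algebraic families. Since $\CC$ is
uncountable, the base of one of these families dominates $B$. Replace this base by a
subvariety that is generically finite and dominant over $B$, and let $\cZ$ be the
closure in $\cX$ of the union of the corresponding subsets. It has codimension
$\geq c$. For general $\lambda$ the set $\cZ_\lambda$ satisfies (\ref{dualX}), so
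$\cV_\lambda$ injects into $H^m(\cZ_\lambda)$.

Conversely, let $\cZ$ be given. Over a dense open subset of $B$, the fibers
$\cZ_\lambda$ have codimension $\geq c$, and the kernels of
$H^m(\cX_\lambda)\rightarrow H^m(\cZ_\lambda)$ form a local subsystem of
$\cV\oplus\cV^\perp$ that does not contain $\cV$. Since $\cV$ is irreducible and
nonconstant, this subsystem lies in $\cV^\perp$. Thus (\ref{dualX}) holds for general
$\lambda$. Using the action of $T$, we get a family of subsets with the same
properties over a dense open subset $W'\subseteq W$.

Now let $X_0$ be any smooth member of $W$. Choose a line in $W$ through it that meets
$W'$, with parameter $t$. Restrict our family of subsets to the line, keep the
components that dominate the line, and take the closure. This gives closed subsets
$Y_t\subseteq X_t$, all of codimension $\geq c$, which satisfy (\ref{dualX}) for small
$t\neq0$. Over a small disc, the total space of each of the two proper families has
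the cohomology of its central fiber. Under the identification $H^m(X_0)=H^m(X_t)$,
the restriction to $Y_t$ therefore factors through the restriction to $Y_0$. So
$Y_0$ satisfies (\ref{dualX}), and (a) holds.

\section{Completion of the proof}

We take for $C$ the constant of Theorem \ref{exact}. Note first that the linear
relation in (\ref{adm}) expresses each $\alpha_{j,u}$, $u\in M_j\cup\{0\}$, in the form
\begin{equation}\label{comb}
\alpha_{j,u}=\sum_{i=1}^bn_i\alpha_i,\qquad
n_i\in{\bf Z},\quad|n_i|\leq d,\quad\mbox{not all $n_i$ zero.}
\end{equation}
To see that the sum is not trivial, observe that $\alpha_{1,2e_k}$ occurs in
$\alpha_{1,e_k}$ with coefficient $-2$ and in $\alpha_{1,0}$ with coefficient $1$.
The remaining cases are clear. Hence any $\alpha_1,\ldots,\alpha_b$ for which the
$\chi_i$ are algebraically independent define an admissible $\alpha$, and
$h(\alpha)=\infty$. This gives (b)$\Rightarrow$(c)$\Rightarrow$(d).

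\medskip
{\it Proof that {\rm(d)} implies {\rm(a)}}. Let $Z$ be as in (d), and let $\cZ$ be its
closure in $\cX$. By Corollary \ref{crit} and Proposition \ref{simple}, $\cS$ is not a
constituent of $\cK_Z$. So on a dense open subset of $B$, the local system $\cV$ is
not a subquotient of the local system (\ref{fiber}).

By Lemma \ref{spread} it suffices to show that
$\cV_\lambda\rightarrow H^m(\cZ_\lambda)$ is nonzero for general $\lambda$. Suppose it
is zero. The set $D_\lambda$ is a union of smooth hyperplane sections of
$\cX_\lambda$. A primitive class vanishes on each such section $H$, because the Gysin
map $H^m(H)\rightarrow H^{m+2}(\cX_\lambda)$ is injective by the Lefschetz hyperplane
theorem. By (\ref{weights}), $\cV_\lambda$ vanishes on $\cZ_\lambda\cup D_\lambda$. It
is therefore contained in the image of the composition
\[ H^m_c(U_\lambda-Z_\lambda)\rightarrow H^m_c(U_\lambda)\rightarrow H^m(\cX_\lambda). \]
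The image of the first map is (\ref{fiber}). These are maps of local systems over a
dense open subset of $B$, so $\cV$ is a subquotient of (\ref{fiber}), a contradiction.

\medskip
{\it Proof that {\rm(a)} implies {\rm(b)}}. Let $\cZ$ be given by Lemma \ref{spread}.
We show that $Z=\cZ\cap U$ supports every admissible $\alpha$. Let $\widetilde\cZ$ be
the disjoint union of resolutions of the components of $\cZ$, with its proper map
$q:\widetilde\cZ\rightarrow B$. Consider the composition
\begin{equation}\label{split}
\cS[-w]\rightarrow R\rho_*\CC\rightarrow Rq_*\CC,
\end{equation}
in which the first map is the inclusion of a direct summand given by Proposition
\ref{simple}. By (\ref{weights}), the map
$\cV_\lambda\rightarrow H^m(\widetilde\cZ_\lambda)$ is nonzero for general $\lambda$,
so (\ref{split}) is nonzero on $\pH^w$. By (3) there is a projection of $Rq_*\CC$
onto a summand $\cS[-w]$ whose composition with (\ref{split}) is nonzero. This
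composition is an automorphism, since $\cS$ is simple. Thus (\ref{split}) is split
injective, and it stays injective after we apply $H^w_c(B,-\otimes\cL_\alpha)$.

For admissible $\alpha$ we have $H^*_c(B,\cL_\alpha)=0$. Lemma \ref{boundary} and
Proposition \ref{simple} then give
\[ H^w_c(U,\cL_\alpha)\simeq H^w_c(\cX,\rho^*\cL_\alpha)\simeq
H^0_c(B,\cS\otimes\cL_\alpha). \]
So $H^w_c(U,\cL_\alpha)\rightarrow H^w_c(\widetilde\cZ,q^*\cL_\alpha)$ is injective.
This map factors as
\[ H^w_c(U,\cL_\alpha)\rightarrow H^w_c(Z,\cL_\alpha)\rightarrow
H^w_c(\cZ,\rho^*\cL_\alpha)\rightarrow H^w_c(\widetilde\cZ,q^*\cL_\alpha). \]
Hence the first arrow is injective, and $Z$ supports $\alpha$ by (\ref{dualU}).
Theorem \ref{main} is proved.

\section{Fermat varieties}

In this section we assume $c_0\geq1$. Let $F_N$ be the product of the $r$ projective
Fermat varieties
\[ \sum_{u\in M_j}t_{j,u}^N=t_{j,0}^N\qquad(j=1,\ldots,r), \]
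and let $F_N^\circ$ be the open subset where no coordinate vanishes. The formulas
$z_{j,u}=(t_{j,u}/t_{j,0})^N$ make $F_N^\circ$ an abelian \'etale covering of $U$.
Let $\alpha$ be admissible, with $N\alpha$ integral. The covering group acts on the
function $z^\alpha$ by a character, and we let $V(\alpha)\subseteq H^w(F_N,\CC)$ be
the eigenspace for this character.

Each coordinate divisor of $F_N$ is fixed pointwise by a subgroup on which the
character is nontrivial. So $V(\alpha)$ restricts isomorphically onto the
corresponding eigenspace for $F_N^\circ$, which is $H^w_{\rm DR}(U,\nabla_\alpha)$.
Write $\langle\cdot\rangle$ for the fractional part, and put
\[ s_j(\alpha)=\sum_{u\in M_j\cup\{0\}}\langle\alpha_{j,u}\rangle,\qquad
s(\alpha)=\sum_{j=1}^r\bigl(s_j(\alpha)-1\bigr). \]
It is classical \cite{Sh} that $V(\alpha)$ is a line of Hodge type $(p,q)$ with
$\{p,q\}=\{s(\alpha),s(-\alpha)\}$. The sum of the $V(a\alpha)$, over the integers
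$a$ prime to $N$, is the complexification of a rational Hodge substructure
$J(\alpha)\subseteq H^w(F_N,\QQ)$.

\begin{lemma}
Every Hodge type $(p,q)$ of $J(\alpha)$ satisfies $p,q\geq c_0$.
\end{lemma}

{\it Proof}. This is the counting argument of Ax and Katz. Each $a\alpha$ is
admissible, so it suffices to show that $s(\alpha)\geq c_0$. By (\ref{adm}), the
$s_j(\alpha)$ are positive integers, and so are the $n$ numbers
$\sum_{j,u}\langle\alpha_{j,u}\rangle u_k$. The number
$\sum_{j,u}\langle\alpha_{j,u}\rangle(d_j-|u|)$, where the sum includes $u=0$, is
then an integer, and it is positive. Adding these $n+1$ numbers gives
$\sum_jd_js_j(\alpha)\geq n+1$. Therefore
\[ d\cdot s(\alpha)\geq\sum_jd_j\bigl(s_j(\alpha)-1\bigr)\geq n+1-\sum_jd_j, \]
and the lemma follows from (\ref{c0}).

\medskip
The generalized Hodge conjecture for $F_N$ thus predicts that $J(\alpha)$ vanishes
outside a closed subset $Y$ of codimension $\geq c_0$. The image of $Y\cap F_N^\circ$
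in $U$ then supports $\alpha$, so that $\delta(\alpha)<\infty$. By Shioda--Katsura
\cite{SK}, the cohomology of $F_N$ is obtained by algebraic correspondences from that
of products of Fermat curves, whose Jacobians have complex multiplication. The
prediction therefore follows from the generalized Hodge conjecture for CM abelian
varieties, which is a consequence of the theorem announced in \cite{O} (see also
Hazama \cite{Ha}). This justifies the statements made before Corollary \ref{gap}.

\medskip
{\it Proof of Corollary \ref{gap}}. Take $\alpha=\alpha^{(k)}$ in (\ref{comb}), and
let $i$ be the largest index with $n_i\neq0$. Then $2^{k(i-1)}\alpha_{j,u}$ is
congruent to $n_i/2^k$ modulo ${\bf Z}$. Since $|n_i|\leq d<2^k$, the number
$\alpha_{j,u}$ is not an integer. So $\alpha^{(k)}$ is admissible. The root of unity
$\chi_i$ has order $2^{ki}$, whence
\[ h(\alpha^{(k)})=2^{k-1}=N^{1/b}/2. \]
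Now apply Theorem \ref{main} with $c=c_0$. If (a) holds, then (b) bounds
$\delta(\alpha)$ by the degree of a single subset of $U$. If (a) fails, then so does
(d), and therefore $N^{1/b}/2\leq C\,\delta(\alpha^{(k)})^{2w+2}$.

\medskip
{\it Example}. Consider cubic surfaces, so that $n=3$, $r=1$, $d_1=3$, and $c_0=1$.
Here $U$ is the complement of $20$ hyperplanes in $\PP^{18}$, and $b=16$. The
cohomology $H^2$ of a smooth cubic surface is spanned by its $27$ lines. So in Lemma
\ref{spread} we may take for $\cZ$ the closure of the union of the lines in the
smooth fibers. The proof in section 5 shows that the divisor $Z=\cZ\cap U$ supports
every admissible $\alpha$. Since $U-Z$ is affine, this means that for every regular
$18$-form $\omega$ on $U$ there is a rational $17$-form $\xi$, regular on $U-Z$, such
that $z^\alpha\omega$ is the differential of $z^\alpha\xi$.

Thus the lines on a cubic surface give one divisor that serves for the Hodge
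structures $J(\alpha)$ in the $18$-dimensional Fermat varieties of all degrees at
once. Conversely, by the proof that (d) implies (a), let $Z'$ be any divisor of degree
$\delta$ that supports a single $\alpha^{(k)}$ with $2^{k-1}>C\delta^{38}$. Then the
components of the curve that $Z'$ cuts on a general cubic surface span a space
containing all of its primitive cohomology.

\end{document}
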